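# Exact power laws for excursion times at equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** The times between successive piercings of an equilibrium manifold are known from simulations to have broad distributions, with fitted algebraic tails $\tau^{-\delta}$. We derive exact exponents and amplitudes. Near the integrable limit of the Klein-Gordon (KG) chain at large energies, resonant pairs of oscillators give $\delta=2$. For the site energies this law holds uniformly in the system size. The participation number of long KG chains and the spectral entropy of long Fermi-Pasta-Ulam (FPU) chains give $\delta=3/2$ instead. Both laws describe time windows which grow without bound as the integrable limit is approached. They do not signal a transition, since the mean excursion time is always finite. We also prove that the variance is infinite for finite KG chains in the Gibbs ensemble, at every temperature and coupling.

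---

The FPU experiment [1] showed that a nonlinear lattice can be very slow to reach equipartition. Slow dynamics persists after equilibrium is reached. Danieli, Campbell and Flach [2] proposed to measure it by the times $\tau$ which an observable spends above or below its mean. Their simulations of FPU and KG chains gave tails $\mathcal P_+(\tau)\sim\tau^{-\delta}$ with $2<\delta<3$, and $\delta$ decreased towards 2 near integrable limits. They concluded that the variance diverges, and that $\delta\le2$ marks a loss of ergodicity. This criterion has since been applied to nonlinear Schrödinger lattices [3,4]. For local energies in Josephson junction and KG chains, later simulations found intermediate tails close to $\tau^{-2}$ [5,6], and Ref. [5] raised the possibility that this is the limiting law. All these exponents are fits. Do the power laws follow from the equations of motion? What fixes their exponents and amplitudes?

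Consider an observable $f$ with mean $\bar f$ in an invariant probability ensemble. Let $R_+(t)$ be the mean number per unit time of completed excursions into $f>\bar f$ which last longer than $t$. Define $R_-$ likewise for $f<\bar f$. These rates describe a histogram pooled over equilibrium initial conditions, or a single trajectory if the system is ergodic. A tail $\mathcal P_\pm\sim\tau^{-\delta}$ corresponds to $R_\pm\sim t^{1-\delta}$. Moments of $\tau$ refer to excursions longer than some fixed threshold.

Stationarity alone gives a sum rule of Kac type [7],

$$I(t)\equiv\int_0^tR_+(s)\,ds=\mathrm{Prob}\Big\{f(0)>\bar f\ge\min_{0\le s\le t}f(s)\Big\}\le1. \tag{1}$$

The mean excursion time is therefore finite, whether or not the system is ergodic. A pure power law with $\delta\le2$ can only hold over a limited range of times.

We study the two models of Ref. [2],

$$H=\sum_n\Big[\frac{p_n^2}{2}+V(q_n)+U(q_{n+1}-q_n)\Big].$$

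The KG chain is a ring of $N$ sites with $V=q^2/2+q^4/4$ and $U=kq^2/2$, $k>0$. The site energy $\epsilon_n$ includes half of each adjacent bond, as in Ref. [6]. The participation number is given by $P^{-1}=\sum_n\epsilon_n^2/H^2$. In the Gibbs ensemble at temperature $T$ we put $\lambda=T^{-1/2}$ and measure time in units of $T^{-1/4}$. In the microcanonical ensemble at energy density $\epsilon$ we do the same with $T=4\epsilon/3$.

The FPU chain has $N$ particles, fixed ends, $V=0$ and $U=q^2/2+\alpha q^3/3$, $\alpha>0$. We use the microcanonical ensemble on the bounded component of the energy surface and put $\lambda=\alpha\sqrt\epsilon$. The observable is the spectral entropy $S$ of the normalized mode energies, or equivalently $\eta=1-S/\ln N$. Both models become integrable as $\lambda\to0$.

**Theorem 1.** *Fix $\kappa<1/3$ in the KG chain, and let $t\to\infty$, $\lambda\to0$ with $t\le\lambda^{-\kappa}$. Then*

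$$R_\pm(t)=\big(A+o(1)\big)\,\frac{k\lambda}{t} \tag{2}$$

*in each of the following cases.*

*(a) $f=\epsilon_n$ in the Gibbs ensemble, uniformly in $N\ge5$. Here*

$$A=\frac{48\,e^{-3/4}}{\Gamma(3/4)^2}\sum_{j,l>0\ \mathrm{odd}}b_jb_l\,(j/l)^4\,e^{-\frac34(j/l)^4}\approx1.63, \tag{3}$$

*with $b_j=\pi/[\sqrt2K\cosh(\pi j/2)]$ and $K=\Gamma(1/4)^2/(4\sqrt\pi)$.*

*(b) $f=P^{-1}$ in the microcanonical ensemble, for fixed $N\ge10$ with $3N+4$ not divisible by 7. This includes $N=32$. Here $A>0$ is given by Eq. (S7).*

Thus $\delta=2$ is exact in this limit, and Eq. (2) has no adjustable parameter. Two neighbours detuned by $\Delta$ exchange an energy of order $\lambda/\Delta$ in a time $1/\Delta$. The detunings have a nonzero density at $\Delta=0$, so each decade of excursion times takes up the same fraction of the total time.

An extensive observable in a long chain collects many such beats at once, and the exponent changes.

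**Theorem 2.** *For $f=P^{-1}$ in the KG chain (Gibbs ensemble) and $f=\eta$ in the FPU chain,*

$$\lambda^{-1}\sqrt t\;R_\pm(t)\longrightarrow B . \tag{4}$$

*For KG the limits are taken in the order $N\to\infty$, $\lambda\to0$, $t\to\infty$. Then $B=(k/\pi)\sqrt{2v/21}$, with $v>0$ given by Eq. (S9). For FPU the order is $\lambda\to0$, $N\to\infty$, $t\to\infty$, and*

$$B=\frac1\pi\sqrt{\frac{\pi^2-6}{\pi^2-9}}\approx0.67 . \tag{5}$$

*The two inner limits may be taken as upper or as lower limits.*

Here $\delta=3/2$, the first-return exponent of Brownian motion. It lies below the critical value proposed in Ref. [2]. In the KG case it appears after the thermodynamic limit has been taken.

Both theorems concern growing but finite time windows. The next one concerns the far tail at fixed parameters.

**Theorem 3.** *Take $f=P^{-1}$ in the KG chain with $N\ge8$. Use the Gibbs ensemble at any $T>0$, or the microcanonical ensemble at any $\epsilon\ge\epsilon_0(N,k)$. For large $t$, the fraction of time spent in completed excursions into $f>\bar f$ longer than $t$ is at least $c\,t^{-2/(N-1)}$, with $c>0$. The variance of $\tau$ is infinite, and $\delta_\infty=1+\sup\{p:\langle\tau^p\rangle<\infty\}$ obeys*

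$$2\le\delta_\infty\le2+\frac2{N-1}. \tag{6}$$

For $N=32$ this confines $\delta_\infty$ to $[2,2.07]$. The long excursions in the proof lie on invariant tori which barely cross the equilibrium manifold.

Algebraic tails have long been studied in mixed phase spaces of low dimension, where they are attributed to sticky islands [8]. The proofs below use other ideas, several of which have precedents. Resonant pairs are a classical tool [9], and were recently used for current correlations in a quartic chain [10]. The link between persistence and the expected running maximum is due to Molchan and was developed in Ref. [11]. Hitting times of small targets on invariant tori were analysed in Ref. [12]. We know of no earlier derivation of Eqs. (2)–(6) for these chains.

In summary, the exponent near an integrable limit is set by resonances and by the choice of observable, and it is not a test of ergodicity. Three limitations remain.

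- The proven window in Theorem 1 is shorter than the ranges observed in Refs. [5,6].
- Theorem 3 concerns the whole ensemble. Its constant depends on $N$ and may be very small, and it says nothing about a single chaotic trajectory.
- We do not compute the exponents fitted in Ref. [2] at moderate energies, where breathers dominate the longest events.

---

# SUPPLEMENTAL MATERIAL

The letters $C$ and $c$ denote positive constants which may change from line to line. We treat $R=R_+$. In Secs. III and IV the same arguments apply to $-f$ and give $R_-$.

## I. The sum rule

An excursion of length $\tau$ contains a set of instants, of measure $\min(\tau,t)$, from which its end is reached within time $t$. A trajectory has at most one excursion that ends without having begun, so by stationarity such excursions have probability zero. Averaging $\min(\tau,t)$ with the rate of excursions gives Eq. (1).

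The mean length above a threshold $t_0$ is $t_0+R(t_0)^{-1}\int_{t_0}^\infty R$, which is finite. The argument applies to each ergodic component, and hence along almost every trajectory.

Since $R$ is nonincreasing, for $x>1$,

$$(x-1)\,tR(xt)\le I(xt)-I(t)\le(x-1)\,tR(t). \tag{S1}$$

Letting $x\downarrow1$ last turns asymptotics of the increments of $I$ into asymptotics of $R$.

## II. Energy exchange in the KG chain

Rescale $q\to T^{1/4}q$, $p\to T^{1/2}p$ and $H\to TH$. Then

$$H=\sum_nh_n+\frac\lambda2\sum_n\big[q_n^2+k(q_{n+1}-q_n)^2\big],\qquad h_n=\frac{p_n^2}2+\frac{q_n^4}4 .$$

The Gibbs weight is $e^{-H}$ and the microcanonical surface is $H=3N/4$.

An uncoupled oscillator with amplitude $a$ has $h=a^4/4$, frequency $\omega=\pi a/2K$ and

$$q=a\,\mathrm{cn}(2K\theta/\pi)=a\sum_{j\ \mathrm{odd}}b_je^{ij\theta},\qquad\dot\theta=\omega,$$

where the elliptic modulus is $1/\sqrt2$. Under the weight $e^{-h}$ the phase is uniform, and $h$ has density $\varrho(h)=h^{-1/4}e^{-h}/\Gamma(3/4)$.

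For $f=\Phi(\epsilon_1,\dots,\epsilon_N)$ the equations of motion give $\dot f=\lambda kJ$, with

$$J=\sum_nw_n(q_{n+1}-q_n)(p_{n+1}+p_n),\qquad w_n=\tfrac12(\partial_n\Phi-\partial_{n+1}\Phi). \tag{S2}$$

On an energy surface we represent $P^{-1}$ by $\Phi=\sum\epsilon_n^2$.

Let $Y(t)=\int_0^tJ$ along the uncoupled flow. With primes for site $n+1$,

$$(q'-q)(p'+p)=\frac d{dt}\frac{q'^2-q^2}2+iaa'\sum_{j,l\ \mathrm{odd}}b_jb_l\,(j\omega-l\omega')\,e^{i(j\theta+l\theta')}. \tag{S3}$$

The total derivative and the terms with $jl>0$ contribute a part $Y_0$ to $Y$. It is bounded uniformly in time by a polynomial in the amplitudes.

We group the other terms into resonances $\sigma=(n,j,l)$, with $j,l$ positive, odd and coprime. Then $Y=Y_0+\sum_\sigma Y_\sigma$, where

$$Y_\sigma(t)=\frac{D_\sigma}{\Delta_\sigma}\big[G_\sigma(\varphi_\sigma+\Delta_\sigma t)-G_\sigma(\varphi_\sigma)\big],\qquad G_\sigma(\varphi)=\sum_{m\ \mathrm{odd}}b_{mj}b_{ml}e^{im\varphi}. \tag{S4}$$

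Here $\Delta_\sigma=j\omega-l\omega'$, $\varphi_\sigma=j\theta-l\theta'$ and $D_\sigma=w_naa'(j\omega+l\omega')$. The function $G_\sigma$ is even and changes sign under $\varphi\to\varphi+\pi$. Its maximum is $G_\sigma(0)\le Ce^{-\pi(j+l)/2}$.

## III. The inverse square law

At $\lambda=0$, let $\varrho_f$ be the density of $f$ at its mean, and let $\mathbb E_*$ be the average conditioned on that value. Put $W(t)=\mathbb E_*\max_{s\le t}[-Y(s)]$.

**Reduction to the uncoupled flow.** We first show that, uniformly for $1\le t\le\lambda^{-\kappa}$,

$$I(t)=\lambda k\,\varrho_f\,[W(t)+o(1)]. \tag{S5}$$

The flow $\phi^s$ of one oscillator obeys $\|D\phi^s\|\le C(1+s)$ on bounded sets. Indeed, for $a=1$ its entries grow at most linearly, and the off-diagonal ones are $O(s)$. The scaling $(q,p,s)\to(aq,a^2p,s/a)$ extends the bound to all amplitudes, with $C$ polynomial in $a$.

Under an additional force $\lambda F(s)$, the state $X=(q,p)$ satisfies

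$$X(s)-\phi^s(X(0))=\lambda\int_0^sD\phi^{s-u}(X(u))\,(0,F(u))\,du .$$

For bounded motion the deviation is $O(\lambda t^2)$ up to time $t$. Hence $f(s)-f(0)=\lambda k[Y(s)+O(\lambda t^3)]$. By Eq. (1), $I(t)$ is the probability of the layer

$$0<f-\bar f\le\lambda k\Big[\max_{s\le t}(-Y)+O(\lambda t^3)\Big]. \tag{S6}$$

The layer has thickness $O(\lambda t)$, and $Y$ is Lipschitz in the initial data with constant $O(t^2)$.

*Case (b).* At $\lambda=0$ the fractions $h_n/H$ are Dirichlet distributed with parameter $3/4$, so $\langle P^{-1}\rangle=7/(3N+4)$. At a critical point of $P^{-1}$ on the energy surface, $m$ sites have equal energies and the rest are at rest. The critical values are thus $1/m$, and our level is regular.

The surface, its measure and $\bar f$ depend smoothly on $\lambda$. The implicit function theorem gives coordinates, smooth in $\lambda$, one of which is $f-\bar f$. Projecting the layer onto the level set at $\lambda=0$ moves points by $O(\lambda t)$. This changes $Y$ by $O(\lambda t^3)$ and the density by a factor $1+O(\lambda t)$. Equation (S5) follows.

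*Case (a).* By Prékopa's theorem [13], the density of $q_n$ is $e^{-q^4/4}$ times an even log-concave function. All its moments are therefore bounded uniformly in $N$ and $\lambda$. The virial identity then gives $\bar f=3/4+O(\lambda)$.

Let $\Lambda=\lambda^{-\zeta}$ with small $\zeta>0$. For any coordinate or momentum $u$,

$$\sup_{s\le t}|u|^m\le|u(0)|^m+m\int_0^t|u|^{m-1}|\dot u|\,ds .$$

By stationarity and Markov's inequality with large $m$, the variables on sites $n-2,\dots,n+2$ stay below $\Lambda$, outside an event of probability $O(\lambda^2)$. The estimates above then hold with extra powers of $\Lambda$, and $Y$ involves only sites $n-1,n,n+1$.

Conditioned on all other sites, these three have the uncoupled density times $1+O(\lambda\Lambda^2)$ in the truncated region. In the layer, $\partial f/\partial h_n=1+O(\lambda\Lambda^C)$ at fixed phase. Integrating Eq. (S6) over $h_n$ gives Eq. (S5) with error $O(\lambda t^3\Lambda^C)$, uniformly in $N$. The error vanishes for small $\zeta$.

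**Densities of the detunings.** In case (a), $\mathbb E_*$ fixes $a_n$. The neighbouring amplitudes are independent, with density proportional to $a^2e^{-a^4/4}$.

In case (b), the joint density of up to four energies is proportional to $\prod\varrho(h_n)$ times the density of $(\sum h,\sum h^2)$ over the remaining sites. The characteristic function of $(h,h^2)$ is $O(|\xi|^{-3/8})$. To see this, cut the integral at $h=|\xi|^{-1/2}$ and apply van der Corput's lemma beyond the cut. Its sixth power is integrable. So for $N\ge10$ the amplitudes in any two resonances have a bounded continuous joint density.

Put $z_\sigma=2|D_\sigma|G_\sigma(0)/|\Delta_\sigma|$, which bounds $|Y_\sigma|$. In case (b), two different detunings are independent linear forms in the amplitudes with integer coefficients, up to a common factor. In case (a), they either depend on independent variables or have zeros at least $c/(ll')$ or $c/(jj')$ apart. In both cases the average of $|\Delta_\sigma\Delta_{\sigma'}|^{-1/2}$ grows at most polynomially in the labels. The exponential decay of $G_\sigma(0)$ gives

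$$\sum_\sigma\mathbb E_*\sqrt{z_\sigma}<\infty,\qquad\sum_{\sigma\ne\sigma'}\mathbb E_*\sqrt{z_\sigma z_{\sigma'}}<\infty .$$

**Separation of the resonances.** Fix $x>1$ and write $\mathcal D[Z]=\max_{s\le xt}(-Z)-\max_{s\le t}(-Z)$. Let $\sigma_*$ be the label with the largest $z_\sigma$. Comparing both terms below with $\mathcal D[Y_{\sigma_*}]$, we obtain

$$\Big|\mathcal D[Y]-\sum_\sigma\mathcal D[Y_\sigma]\Big|\le2\sup|Y_0|+4\sum_{\sigma\ne\sigma_*}z_\sigma\le2\sup|Y_0|+4\sum_{\sigma\ne\sigma'}\sqrt{z_\sigma z_{\sigma'}} .$$

The right side is integrable and independent of $t$. The left side tends to zero almost surely as $t\to\infty$, because $\sum z_\sigma<\infty$ and the running maximum of a bounded function converges. By dominated convergence,

$$W(xt)-W(t)=\sum_\sigma\mathbb E_*\mathcal D[Y_\sigma]+o(1).$$

**A single resonance.** Let $M(u)$ be the average over $\varphi$ of the maximum of $G_\sigma$ on $[\varphi,\varphi+u]$. It increases from $0$ to $G_\sigma(0)$. Let $\mu_\sigma(\Delta)=\mathbb E_*[|D_\sigma|\,\delta(\Delta-\Delta_\sigma)]$. This function is continuous and bounded by a polynomial in $j,l$. The phase $\varphi_\sigma$ is uniform, so Frullani's integral gives

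$$\mathbb E_*\mathcal D[Y_\sigma]=\int\mu_\sigma(\Delta)\,\frac{M(x|\Delta|t)-M(|\Delta|t)}{|\Delta|}\,d\Delta\;\longrightarrow\;2\mu_\sigma(0)\,G_\sigma(0)\ln x .$$

Each term is at most $2\sup\mu_\sigma\cdot G_\sigma(0)\ln x$, so we may sum over $\sigma$. With Eq. (S5) this gives $I(xt)-I(t)=\lambda k\,[A\ln x+o(1)]$, where

$$A=8\varrho_f\sum_n\sum_{j,l>0\ \mathrm{odd}}b_jb_l\;\mathbb E_*\Big[|w_n|\,a_na_{n+1}\;\delta\Big(\ln\frac{ja_n}{la_{n+1}}\Big)\Big]. \tag{S7}$$

Equation (S1) now proves Eq. (2).

In case (a), two bonds contribute, each with $|w|=1/2$. The delta function sets $h'=\frac34(j/l)^4$ and yields a factor $4h'\varrho(h')$. With $\varrho_f=\varrho(3/4)$ this is Eq. (3).

In case (b), $w_n=h_n-h_{n+1}$. Since $1/(N-2)<7/(3N+4)<1$, two small amplitudes in the ratio $1:3$ have positive density under $\mathbb E_*$. Hence $A>0$. ∎

## IV. Long chains

**The Gaussian limit.** Let $\mathcal Y$ be the time integral of a centred stationary Gaussian process. Suppose its spectral measure $m$ is finite and $m([-\Omega,\Omega])\sim v\Omega/\pi$ as $\Omega\to0$. Then

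$$\mathrm{Var}\,\mathcal Y(t)=\int\frac{4\sin^2(\Omega t/2)}{\Omega^2}\,m(d\Omega)\sim vt,$$

and the variance is at most $Ct$ for all $t$. The first property gives convergence of the rescaled covariances to those of Brownian motion. The second gives tightness and uniform integrability of the maximum. Hence $\mathcal W(t)=\mathbb E\max_{[0,t]}\mathcal Y\sim\sqrt{2vt/\pi}$.

For each model we show that the two inner limits give

$$I(t)/\lambda\to\frac{k\,\mathcal W(t)}{s\sqrt{2\pi}}, \tag{S8}$$

with an explicit $s$, and with $k$ omitted for FPU. Equation (S1) then gives Eq. (4) with $B=k\sqrt v/(2\pi s)$.

**The KG chain.** Take $f=(\langle H\rangle/H)^2\sum\epsilon_n^2$. We need a central limit theorem at finite times, which rests on a locality estimate of the kind found in Ref. [14].

Let $u$ be a polynomial in the variables near site 0. Let $u^r(t)$ be its evolution in the chain cut down to $|n|\le r$. Fix $t$. Outside an event of probability smaller than any power of $1/r$, both solutions obey $|q_n|\le C\sqrt r$ on this segment and its adjacent sites. For the full chain this follows from the moment bounds of Sec. III. For the cut chain it follows from energy conservation.

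The largest difference $d_m$ between the two sets of coordinates on $|n|\le m$ then satisfies

$$d_m(t')\le Cr\int_0^{t'}(t'-t'')\,d_{m+1}(t'')\,dt''.$$

Iterating $r-O(1)$ times bounds the difference near site 0 by $r^{C}(Crt^2)^r/(2r)!$. On the exceptional event we use the moment bounds. Thus $\|u(t)-u^r(t)\|_4$ decays faster than any power of $r$, uniformly in $N$ and $\lambda\le1$.

For small $\lambda$ the transfer operator of the Gibbs measure is a small perturbation of a rank-one operator. The measure therefore converges locally as $N\to\infty$, and it mixes exponentially, uniformly in $N$ and $\lambda$. Telescoping in $r$ shows that replacing $u$ by $u^r$ in $N^{-1/2}\sum_nu_n(t)$ causes an error of uniformly small variance. At fixed $r$ the central limit theorem for mixing sequences applies [15].

We also expand the prefactor of $f$ around $H=\langle H\rangle$. The remainder in $f$ is $O(1)$ in mean, because $H$ exceeds the kinetic energy and so $\langle H\rangle/H$ has bounded moments. It follows that

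$$\Big(\frac{f(0)-\bar f}{\sqrt N},\ \frac{f(\cdot)-f(0)}{\lambda k\sqrt N}\Big)\Longrightarrow(Z,\mathcal Y_\lambda),$$

a jointly Gaussian limit. Tightness follows from $\langle\dot f^2\rangle=O(\lambda^2N)$. The covariances are continuous at $\lambda=0$, since they are so at each fixed $r$.

Equation (1) now gives $I(t)\to\mathrm{Prob}\{0<Z\le\lambda k\max(-\mathcal Y_\lambda)\}$. Write $\mathcal Y_\lambda$ as a part independent of $Z$ plus a term $O(t|Z|)$. Conditioning on the first part shows that the boundary of this event has probability zero for small $\lambda$. It also gives Eq. (S8) as $\lambda\to0$, with

$$s^2=\mathrm{Var}\big(h^2-\tfrac72h\big)=21/8 .$$

At $\lambda=0$, the Fourier terms of Eq. (S3) belonging to different bonds are orthogonal. The on-site terms and the terms with $jl>0$ have vanishing spectral density at zero frequency. The rest have a continuous density, which gives

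$$v=16\pi\sum_{j,l>0\ \mathrm{odd}}b_j^2b_l^2\,\big\langle(h-h')^2a^2a'^2(j\omega)^2\,\delta(j\omega-l\omega')\big\rangle . \tag{S9}$$

The average is over two independent oscillators. The terms with $j\ne l$ are positive and the sum converges. This proves the KG statement.

**The FPU chain.** Rescale the amplitudes so that $H=H_2+\lambda H_3=N$. The modes have frequencies $\omega_j=2\sin[\pi j/2(N+1)]$, phases $\theta_j$ and energies $E_j$. Put $y_j=NE_j/\sum_lE_l$ and

$$f=\sum_jy_j\ln y_j=(N\ln N)\,\eta .$$

Then $\dot f=\lambda[J+o(1)]$ as $\lambda\to0$, where

$$J=-\sum_jx_j\omega_j\frac{\partial H_3}{\partial\theta_j},\qquad x_j=\ln y_j-f/N .$$

The function $f$ is $C^1$ on the energy surface, and $J$ is continuous. At $\lambda=0$ the critical values of $S$ are logarithms of integers. Its mean $\sum_{j=2}^N1/j$ is a nonzero rational number, hence a regular value. The layer argument at fixed $N$ and $t$ gives

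$$I(t)/\lambda\to\varrho_f\,\mathbb E_*\max_{[0,t]}(-Y),$$

where $Y=\int J$ along the harmonic flow.

Under $\mathbb E_*$ the phases are independent and uniform. The $y_j$ are independent unit exponentials conditioned on $\sum y_j=N$ and $\sum y_j\ln y_j=N(1-\gamma)+O(1)$, where $\gamma$ is Euler's constant. By van der Corput's lemma, some power of the characteristic function of $(y,y\ln y)$ is integrable. The local limit theorem [15] has two consequences.

First, $\sqrt N\varrho_f\to1/(s\sqrt{2\pi})$. Here $s^2=\pi^2/3-3$ is the variance of $y\ln y$ after linear regression on $y$. Second, the joint density of any fixed number of the $y_j$ converges to the product density and is bounded by a constant times it.

The cubic energy couples triads $\{j,m,l\}$ with $l=j+m$ or $j+m+l=2(N+1)$. Triads with a repeated index contribute $O(1)$ to the variance of $J$ and can be dropped. The others give

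$$H_3=\frac1{2\sqrt{N+1}}\sum_{\rm triads}\pm\sqrt{y_jy_my_l}\sum_{\mathbf s\in\{\pm1\}^3}e^{i\mathbf s\cdot(\theta_j,\theta_m,\theta_l)} .$$

Consider a moment of $Y/\sqrt N$, at possibly different times. Each triad carries a factor $O(1/N)$. The phase average vanishes unless every mode occurs at least twice.

Take a connected cluster of $r\ge3$ triads, ordered so that each shares a mode with an earlier one. The first has $O(N^2)$ choices. A later one has $O(N)$ choices if it brings two new modes, and $O(1)$ otherwise. If $d$ triads bring two new modes, then $3+2d\le3r/2$, so $d\le r-3$. There are thus $O(N^{r-1})$ such clusters, and they are negligible.

Only disjoint pairs of equal triads survive, which is Wick's rule. So $Y/\sqrt N$ has a Gaussian limit. The bound $\mathbb E_*J^2=O(N)$ gives tightness and convergence of the expected maximum. This proves Eq. (S8).

With $x=\ln y-1+\gamma$ we have $\langle yx\rangle=0$ and $\chi\equiv\langle yx^2\rangle=\pi^2/6-1$. The limiting spectral measure is therefore

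$$m=\frac\chi4\lim_{N\to\infty}\frac1{N^2}\sum_{\rm triads}\sum_{\mathbf s}(\omega_j^2+\omega_m^2+\omega_l^2)\;\delta_{\mathbf s\cdot(\omega_j,\omega_m,\omega_l)} .$$

For $l=j+m$ with $j<m$, put $\phi=\pi j/2N$ and $\psi=\pi m/2N$. As $\phi\to0$, four sign choices give small frequencies, $\pm2\phi(1\pm\cos\psi)$ to first order. Their moduli are at least $c\phi\psi^2$ and their weights are $O(\psi^2)$, so dominated convergence applies. The other sign choices, and the triads with $j+m+l=2(N+1)$, give $O(\Omega^2)$, since a small frequency then confines both wave numbers. Hence

$$m([-\Omega,\Omega])\sim\frac\chi4\,\frac4{\pi^2}\int_0^{\pi/2}8\sin^2\psi\,\Big[\frac\Omega{1-\cos\psi}+\frac\Omega{1+\cos\psi}\Big]d\psi=\frac{8\chi}\pi\,\Omega .$$

Thus $v=8\chi$, and $B=\sqrt v/(2\pi s)$ is Eq. (5). ∎

## V. Tori grazing the equilibrium manifold

**The level.** We first check that $\langle P^{-1}\rangle$ lies in $(1/(N-2),1)$. Its microcanonical limit $7/(3N+4)$ does.

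In the Gibbs ensemble, average over the direction of the momentum vector at fixed coordinates and fixed kinetic energy $E_{\rm kin}$. This gives

$$\langle P^{-1}\rangle\ge\frac1N+\frac{2(N-1)}{N(N+2)}\Big\langle\frac{E_{\rm kin}^2}{H^2}\Big\rangle .$$

The virial theorem on each energy surface gives $\langle E_{\rm kin}/H\rangle\ge1/2$. The right side then exceeds $1/(N-2)$ for $N\ge8$.

It suffices to prove the tail bound on every surface of sufficiently large energy, for all levels $\ell$ near a given $\ell_*\in(1/(N-2),1)$. The Gibbs case follows by integration over the energy and Fatou's lemma.

**The tori.** Label the uncoupled tori by the ratios $\xi_n=a_n/a_3$. On them $P^{-1}$ equals $F_0(\xi)=\sum\xi_n^8/(\sum\xi_n^4)^2$. Define $x_*>1$ by

$$\frac{x_*^8+N-3}{(x_*^4+N-3)^2}=\ell_* .$$

For small $\rho$ consider the box $\mathcal B$ given by

$$|\xi_1-x_*|\le C_1\rho,\qquad\xi_2,\xi_N\in[\rho,2\rho],\qquad\xi_n\in[1,1+\rho]\quad(4\le n<N).$$

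The constant $C_1$ is chosen so large that the level sets of $F_0$ near $\ell_*$ cross the box as graphs over the last $N-2$ variables. Let $\mathcal B_*\subset\mathcal B$ be the compact set where $|\nu\cdot\xi|\ge\rho^5|\nu|^{-2N-2}$ for all $\nu\in\mathbb Z^N\setminus\{0\}$. We first fix $\rho$ and then take $\lambda$ small.

The uncoupled system is analytic here, and its frequency map is a diffeomorphism. We use the KAM theorem with smooth dependence on the frequency [16], and fix the length of the frequency vector by the energy. It gives a smooth embedding $\Psi$ of $\mathcal B\times\mathbb T^N$ with two properties:

- $\Psi$ is $O(\lambda)$-close to the uncoupled embedding in any fixed $C^r$ norm.
- For $\xi\in\mathcal B_*$, $\Psi(\xi,\cdot)$ is an invariant torus in the energy surface, with linear flow in the direction $\xi$.

Put $F=P^{-1}\circ\Psi$, so that $F=F_0+O(\lambda)$ in $C^2$. Put $F_{\min}(\xi)=\min_\theta F(\xi,\theta)$.

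**Nondegenerate minima.** On an invariant torus we solve $\dot f=\lambda kJ$ by Fourier series. Up to a constant factor, $F=\mathrm{const}+\lambda k[g+O(\lambda)]$ in $C^2(\mathbb T^N)$, uniformly on $\mathcal B_*$. By Eq. (S3),

$$g=\sum_n(h-h')\Big[\frac{q'^2-q^2}2+aa'\sum_{j,l\ \mathrm{odd}}b_jb_l\,\frac{ja-la'}{ja+la'}\,e^{i(j\theta+l\theta')}\Big].$$

Let $\rho\to0$. Harmonics with $|j|+|l|>\rho^{-1/2}$ are exponentially small on $\mathcal B_*$. Among the others, the fraction tends to $\pm1$ on bonds containing site 2 or $N$. On the remaining bonds only $l=-j$ survives. The part of $g$ independent of $\theta_2,\theta_N$ therefore tends in $C^2$ to

$$g_0=-h_1q_1^2-\frac{h_3}2(q_3^2+q_{N-1}^2)+8h_3a_3^2\sum_{n=3}^{N-2}\sum_{j\ \mathrm{odd}}b_j^2\cos j(\theta_{n+1}-\theta_n).$$

The rest of $g$ is, in $C^2$,

$$q_2(h_1q_1+h_3q_3)+q_N(h_1q_1+h_3q_{N-1})+o(\rho).$$

All terms of $g_0$ are minimal together, exactly when $\theta_1,\theta_3\in\{0,\pi\}$ and $\theta_{n+1}=\theta_n+\pi$. These minima are nondegenerate. At them, both brackets in the last display have modulus at least $h_1a_1-h_3a_3>0$. They fix $\theta_2$ and $\theta_N$ nondegenerately, with Hessian of order $\rho$. The mixed Hessian entries are $O(\rho)$. So for small $\rho$ every global minimum of $g$ is nondegenerate.

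The function $g$ depends continuously on $\xi\in\mathcal B_*$. By compactness, for each small $\lambda$ and all small $d$,

$$\mathrm{vol}\{\theta:F\le F_{\min}+d\}\le Cd^{N/2}\qquad(\xi\in\mathcal B_*). \tag{S10}$$

**Abundance of grazing tori.** On $\mathcal B$ we have $\partial F/\partial\xi_1\ge c$. For $\ell'$ near $\ell_*$, the set $F(\cdot,\theta)=\ell'$ is a graph $\xi_1=u_\theta$ over a cube of side $\rho$. The set $F_{\min}=\ell'$ is the graph of $u=\max_\theta u_\theta$.

The function $F_0$ depends smoothly on $\xi_2^4$, with negative derivative. Hence $\partial^2u_\theta/\partial\xi_2^2\ge c\rho^2$ for small $\lambda$. The maximum $u$ inherits this uniform convexity. It is also Lipschitz, with a constant independent of $\rho$.

Consider a slab of width $\beta\le\rho^2$. If its unit normal has a sufficiently small $\xi_1$ component, it crosses the graph transversally and removes a measure $O(\beta\rho^{N-3})$ from the cube. Otherwise, convexity in $\xi_2$ bounds the removed measure by $C\rho^{N-3}\sqrt\beta/\rho$.

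Summing over the slabs excluded from $\mathcal B_*$ gives $C\rho^{N-3/2}\sum_\nu|\nu|^{-N-1}$. For small $\rho$ this is less than half the volume $\rho^{N-2}$ of the cube, at every level $\ell'$. Integration over $\ell'$ shows that, for small $d$,

$$\mathrm{vol}\{\xi\in\mathcal B_*:\ \ell-d<F_{\min}(\xi)<\ell\}\ge cd. \tag{S11}$$

Since $\Psi$ is an embedding, these tori also have microcanonical measure at least $cd$.

**Long excursions.** Take one of the tori in Eq. (S11). At a point where $F\le\ell$, the gradient of $F$ in $\theta$ is $O(\sqrt d)$. The orbit then stays in $\{F\le F_{\min}+Cd\}$ for a time $\sqrt d$. By Eq. (S10) and invariance of the volume, the fraction of phases which meet $\{F\le\ell\}$ during $[0,t]$ is at most $C(t+1)d^{(N-1)/2}$.

Choose $d=c\,t^{-2/(N-1)}$ so that this fraction is below $1/2$. The remaining phases lie in excursions longer than $t$. These excursions are completed, because every orbit is dense on its torus and $F_{\min}<\ell$. With Eq. (S11), the fraction of time spent in such excursions is at least $c\,t^{-2/(N-1)}$.

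If the moment of order $1+2/(N-1)$ were finite, that fraction would be $o(t^{-2/(N-1)})$. So this moment diverges, and with it the variance. Equation (1) gives $\delta_\infty\ge2$, which completes the proof of Eq. (6). ∎
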